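# Asymptotically Tight Quantification of Genuine N-Partite Spatial and Energy-Time Entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive lower bounds on the genuine $N$-partite entanglement of formation of pure and mixed continuous-variable states, using only joint position and joint momentum measurements. For the Gaussian model of photon triplets from cascaded spontaneous parametric down-conversion (SPDC), the existing entropic bound misses about 1.88 gebits, while ours misses an amount that vanishes as the correlations grow. For $N$ photons with independent jitter, we determine the entanglement itself up to an error that vanishes at large $N$, and find that it falls by only $\frac12\log\log N$. Our bound follows this law and is asymptotically the best that its data allow. In contrast, every covariance-based bound can tend to zero on these states while their genuine entanglement diverges.

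## I. Introduction

For two parties, continuous-variable entanglement can now be quantified very effectively. Entropic correlations bound the entanglement of formation [1], and have recently certified 28 ebits per photon pair [2]. Gaussian states are also known to minimize this measure at a fixed covariance matrix, first in the symmetric two-mode case [3] and lately for any number of modes [4].

Much less is known about the amount of *genuine multi-partite* entanglement. Witnesses detect its presence [5], and every fully inseparable Gaussian state has been shown to possess it [6], although the covariance matrix does not always reveal it [7]. Its entanglement of formation [8] has been bounded for qudits [9] and studied within Gaussian decompositions [10]. The closest work to ours is that of Schneeloch *et al.* [11], who obtained a measurable lower bound for arbitrary states of three continuous variables. On their model of cascaded SPDC, that bound stays $2\log_2e-1$ gebits (GHZ units) below the exact value in the limit of strong correlation.

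Here we remove that gap with the same two measurement settings, and extend the result to any number of parties. We then find the asymptotically exact entanglement of a family of mixed $N$-photon states, optimized over all decompositions. This lets us prove that our method is asymptotically optimal on noisy states where covariance methods fail. One constant in our first bound comes from a recent theorem of Qiu and Xiong [12]. The asymptotically exact results for large $N$ do not depend on it.

## II. Foundations and motivation: Bounding entanglement when the weakest cut is unknown

Each of $N\ge3$ parties holds a position $x_i$ and a momentum $k_i$, with $[x_i,k_j]=i\delta_{ij}$. We assume only that the state $\hat\rho$ has finite second moments. A *cut* $M$ divides the parties into two nonempty groups $M$ and $\bar M$. The genuine $N$-partite entanglement of formation [8] is

$$
E_{NF}(\hat\rho)=\inf\ \mathbb E_J\min_M S_J(M). \tag{1}
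$$

The infimum runs over discrete or continuous ensembles of pure states $|\psi_J\rangle$ that average to $\hat\rho$, and $S_J(M)$ is the entanglement entropy of $|\psi_J\rangle$ across $M$. Below, $h$ is the continuous Shannon entropy, $I$ is mutual information, $\Delta$ is standard deviation, and $\log$ has base two.

The main result of [11] is that, for real coefficients $\eta_i$ and $\beta_i$,

$$
E_{3F}\ge\log\Big(2\pi\min_i|\eta_i\beta_i|\Big)-h(\vec\eta\cdot\vec x)-h(\vec\beta\cdot\vec k). \tag{2}
$$

Because the weakest cut can change from one member of the ensemble to the next, (2) makes a single combination of positions serve every cut. We instead give each cut its own variable, and treat the weakest cut as a hidden random variable.

Let $K=\sum_ik_i$ be the total momentum. For each cut, let $d_M=\bar x_M-\bar x_{\bar M}$ be the separation between the centroids of the two groups, and let $y_M$ collect the position differences inside each group. Both are functions of the relative positions $\vec r$, by which we mean the $N-1$ orthonormal components of $\vec x$ perpendicular to $(1,\dots,1)$. With $\vec q$ the same components of $\vec k$, the excess uncertainty of the relative motion is

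$$
\delta=h(\vec r)+h(\vec q)-(N-1)\log(\pi e)\ge0. \tag{3}
$$

By the entropic uncertainty principle [13], the label $J$ of any ensemble holds at most $\delta$ bits of information about $\vec r$. The same is then true of its weakest cut. This motivates the *worst-cut entropy*

$$
H=\sup_{I(\mathsf M:\vec r)\le\delta}h(d_{\mathsf M}\,|\,y_{\mathsf M},\mathsf M), \tag{4}
$$

where $\mathsf M$ ranges over random cuts distributed jointly with the measured $\vec r$. Our first result is that every state obeys

$$
\boxed{E_{NF}\ge\log\frac{\pi e^2}{2}-h(K)-H.} \tag{5}
$$

The supremum in (4) need not be computed, because it has explicit upper limits:

$$
H\le h(\vec\eta\cdot\vec x)-\log\min_M\Big|\sum_{i\in M}\eta_i\Big|\qquad\text{if }\sum_i\eta_i=0, \tag{6a}
$$

$$
H\le\tfrac12\log\big(2\pi e\langle D^2\rangle\big),\qquad D=\max_M|d_M|, \tag{6b}
$$

$$
H\le\frac1\lambda\Big[\delta+\max_M\log\big\langle f_M(d_M|y_M)^{-\lambda}\big\rangle\Big]. \tag{6c}
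$$

In (6b), the largest separation $D$ is taken event by event. In (6c), $\lambda>0$ and the $f_M$ are any conditional probability densities. This last estimate uses the argument by which Russo and Zou limit selection bias in statistics [14]. When $\vec r$ is Gaussian, it gives

$$
H\le\max_Mh(d_M|y_M)+\sqrt{\delta\log e}. \tag{7}
$$

With many parties, higher moments of $D$ carry more information than its mean square. Write $\|X\|_p=\langle|X|^p\rangle^{1/p}$, and for integers $n\ge1$ define

$$
c_n=\inf\big[h(k)+\log\|x\|_{2n}\big], \tag{8}
$$

over one-mode wavefunctions with finite $\langle k^2\rangle$ and $\langle x^{2n}\rangle$. Our second result is that every state obeys

$$
\boxed{E_{NF}\ge c_n+\log\frac e2-h(K)-\log\|D\|_{2n}-2g\big(\|D\|_2\,\Delta K\big),} \tag{9}
$$

where $g(u)=(u+1)\log(u+1)-u\log u$. The last term vanishes for strong correlations.

The uncertainty principle and the maximum entropy at a fixed moment give the explicit estimate

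$$
c_n\ge\log\frac{\pi e}{2\,\Gamma(1+\frac1{2n})\,(2ne)^{1/2n}}. \tag{10}
$$

The $c_n$ increase to $c_\infty$, defined as the infimum of $h(k)$ over smooth wavefunctions supported inside $(-1,1)$. Appendices A and B prove (5)–(7) and (9), and Appendix C proves this limit.

### Scope of the bounds

Local rescaling turns $K$ into any combination $\vec\beta\cdot\vec k$ with nonzero coefficients. Whenever the two variables in (2) commute, as they do in the applications of [11], Eqs. (5) and (6a) therefore raise (2) by $2\log(e/2)\approx0.89$ gebits on identical data. For all other coefficients, Appendix B shows that (2) can still be raised by $\log(e/2)$. Everything applies equally to arrival times and frequencies.

## III. Effectiveness for photon triplets and larger multiplets

To test these bounds, we use the wavefunction

$$
\psi(\vec x)\propto\exp\Big(-\frac{\bar x^2}{4\sigma_c^2}-\frac{|\vec r|^2}{4s^2}\Big), \tag{11}
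$$

where $\bar x$ is the centroid of all $N$ photons. For $N=3$, this is the triple-Gaussian model of [11]. We add noise by displacing each $x_i$ independently with Gaussian jitter of standard deviation $\tau$, and call the result $\hat\rho_\tau$. Its relative positions have width $\sigma=\sqrt{s^2+\tau^2}$, while $\Delta K=1/(2\sigma_c)$ and $\delta=(N-1)\log(\sigma/s)$.

As shown in Appendix D, our bound (5) and an explicit decomposition together give

$$
E_0-\sqrt{\delta\log e}\ \le E_{NF}(\hat\rho_\tau)\le\ E_0+\frac{\sigma^2}{\sigma_c^2},
\qquad E_0=\log\Big(\frac{e\sigma_c}{2\sigma}\sqrt{1-\frac1N}\Big). \tag{12}
$$

Without jitter, (5) is thus within $s^2/\sigma_c^2$ of the exact value for every $N$. In particular, its constant $\pi e^2/2$ cannot be increased.

### A. Predicted entanglement in cascaded SPDC

For triplets, the bound evaluated in [11] equals $E_0-(2\log e-1)$. That work considers crystals of length $L_z=3$ mm, an effective pump momentum $k_{\tilde p}=2.60\times10^7$/m, and a pump radius of 1 mm. These correspond to $s=\sqrt{2L_z/(3k_{\tilde p})}\approx8.77\ \mu$m and $\sigma_c\approx1$ mm. Equation (2) then certifies 5.10 gebits per transverse dimension. Equation (5) certifies **6.98 gebits**, which is within $10^{-4}$ of all the entanglement in the model.

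Most of this gain survives any amount of jitter. Using (6b), we find for every $\tau$

$$
E_{3F}(\hat\rho_\tau)\ge E_0-\tfrac12\log\Big(1+\frac{3\sqrt3}{2\pi}\Big)>E_0-0.44. \tag{13}
$$

### B. Predicted entanglement for many photons

Although there are $2^{N-1}-1$ cuts, $D$ grows only as $\sqrt{\ln N}$. For every $N$, Eqs. (5) and (6b) give

$$
E_{NF}(\hat\rho_\tau)\ge\log\frac{e\,\sigma_c}{4\sigma\sqrt{\ln(2eN)}}. \tag{14}
$$

Our third result shows that the state really does lose entanglement at this rate. Fix $s,\tau>0$, and let $N\to\infty$ with $\sigma_c/\sqrt{\ln N}\to\infty$. Then, as we prove in Appendix E,

$$
\boxed{E_{NF}(\hat\rho_\tau)=\log\frac{\sigma_c}{\sigma_*\sqrt{2\ln N}}+\gamma+o(1),\qquad
\sigma_*^2=\frac{\sigma s}{\operatorname{artanh}(s/\sigma)}.} \tag{15}
$$

Here $\gamma=c_\infty+\frac12\log\frac{e}{2\pi}$ is a universal constant with $1.48<\gamma<2.10$.

The bipartite entanglement of formation of $\hat\rho_\tau$ is at least $E_0$ across every cut. Any fixed jitter therefore places the genuine entanglement $\frac12\log\log N+O(1)$ below that of the weakest cut. The reason is that among $N$ noisy photons, one can usually be assigned an unusually narrow momentum distribution, and a decomposition may cut off that photon.

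On the same states, the measurable bound (9), optimized over $n$, certifies at least

$$
\log\frac{\sigma_c}{\sigma\sqrt{2\ln N}}+\gamma-o(1). \tag{16}
$$

This is short of (15) by only $\log(\sigma/\sigma_*)$, which is 0.16 gebits at $\tau=s$ and vanishes for $\tau\gg s$. Using the explicit constants (10) costs at most a further 0.61 gebits.

No valid bound built from the joint distribution of $\vec r$ and $K$ can exceed (16) by a fixed amount. That distribution depends only on $\sigma$ and $\sigma_c$, so it is shared by states with arbitrarily small $s$. For those states $\sigma_*$ is arbitrarily close to $\sigma$, and (15) approaches (16).

### C. Measurement requirements

Each joint position event gives $D$ after a single sort, since the largest separation always occurs between the lowest $m$ positions and the rest, for some $m$. Bins of width $b$ change $D$ by at most $b$, so adding $b$ to the binned value keeps the bounds conservative. Equations (6a), (6b) and (9) need only the total momentum from the second setting. Equations (6c) and (7) also need the relative momenta.

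## IV. Discussion: Limits of covariance methods and remaining challenges

For two parties, the covariance matrix of a Gaussian state certifies all of its entanglement of formation [4]. Its failure to detect some genuine multi-partite entanglement is known [7], and our results show that the amount missed is unbounded.

Let $\hat\rho'$ be obtained from (11) by giving one randomly chosen photon Gaussian jitter of variance $N\tau^2$. This state has the same first and second moments as $\hat\rho_\tau$, yet Appendix D shows that

$$
E_{NF}(\hat\rho')\le g\left(\frac12\sqrt{1+\frac{\sigma_c^2+s^2}{N\tau^2}}-\frac12\right). \tag{17}
$$

No generally valid covariance bound can certify more than this for $\hat\rho_\tau$. Nor can any bound that, like (2), is a decreasing function of the entropies of fixed linear combinations of quadratures, because the Gaussian state $\hat\rho_\tau$ maximizes those entropies.

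For $\sigma_c\gg\tau\sqrt N$, such bounds lose $\frac12\log N$, where ours lose $\frac12\log\log N$. For $\sigma_c=\tau N^{1/4}$, the right side of (17) tends to zero, while (14) grows as $\frac14\log N$.

Several questions remain. We have no closed form for $c_\infty$. Our bounds hold for sinc-shaped phase matching, but we have proved tightness only for the Gaussian family above. High moments of $D$ are also sensitive to accidental coincidences, and a finite-sample analysis has yet to be done.

## V. Conclusion

Treating the weakest cut as a hidden random variable gives bounds on genuine entanglement that apply to mixed states of any number of parties. They close the gap left in [11] for photon triplets, and keep most of that gain under arbitrary jitter. For many photons, the same ideas determine the entanglement of formation asymptotically, and show that two measurement settings can certify an unbounded amount of entanglement that second moments miss.

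## Appendix A: Proof of two relations for pure two-mode states

Besides standard properties of entropy, the appendices use four known results.

**(a)** Any state of $l$ modes obeys $h(\vec x)+h(\vec k)\ge l\log(\pi e)$ [13]. By averaging, this also holds conditioned on a measurement of other modes.

**(b)** Any one-mode state obeys $S\le h(x)+h(k)-\log(2\pi)$ [15]. For thermal states, this reads $g(\nu-\frac12)\le\log(e\nu)$.

**(c)** A mixture of coherent states with density $Q(x,k)$ obeys $S\ge h(Q)-\log(2\pi)$ [16].

**(d)** Let $1\le p\le2$ and $1/p+1/p'=1$. The Schatten norm of $T_f=\int f(a,b)\,e^{i(a\hat x+b\hat k)}\,da\,db/2\pi$ obeys [12]

$$
\|T_f\|_{p'}\le\frac{p^{1/p}}{p'^{\,1/p'}}\Big(\int|f|^p\,\frac{da\,db}{2\pi}\Big)^{1/p}.
$$

Let $\psi(x_A,x_B)$ have finite second moments, and put $d=x_A-x_B$ and $K=k_A+k_B$. We will show that

$$
S(A)\ge\log\frac{\pi e^2}{2}-h(d)-h(K), \tag{A1}
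$$

$$
S(A)\ge\log\frac e2+h(k_A)-h(K)-2g(\Delta d\,\Delta K). \tag{A2}
$$

### 1. The first relation

This follows from (d) by the limiting argument of [13]. The kernel of $T_f$ is

$$
\int f(a,x_B-x_A)\,e^{ia(x_A+x_B)/2}\,\frac{da}{2\pi}.
$$

Choose $f$ so that this kernel equals $\psi$. The singular values of $T_f$ are then the Schmidt coefficients of $\psi$, and $|f|^2/2\pi$ is the joint density of $(K,-d)$. In terms of Rényi entropies and $\theta=1/p>\frac12$, property (d) becomes

$$
S_{p'/2}(A)+h_{p/2}(d,K)\ge\log(2\pi)+\frac{\theta\log\theta-(1-\theta)\log(1-\theta)}{\theta-1/2}.
$$

Finite variance makes $h_{p/2}(d,K)$ finite for $1<p<2$, so it tends to $h(d,K)$ as $p\to2$. The fraction tends to $2\log(e/2)$. Since $S(A)\ge S_{p'/2}(A)$ and $h(d,K)\le h(d)+h(K)$, we obtain (A1).

### 2. The second relation

Neither side of (A2) changes under local displacements or a common rescaling of both modes. We may therefore take $d$ and $K$ to have zero mean and equal variance $u=\Delta d\,\Delta K$. Apply $e^{i(bd-aK)}$ with independent standard normal $a$ and $b$, and call the averaged state $\hat\omega$.

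Each of these unitaries is local, and displaces mode $A$ by $(a,b)$. The Holevo quantity of the ensemble cannot increase when $B$ is discarded, so

$$
S(\hat\omega_A)-S(A)\le S(\hat\omega).
$$

In the joint eigenbasis $\xi=(d,K)$, the kernel of $\hat\omega$ is $\psi(\xi)\psi^*(\xi')e^{-|\xi-\xi'|^2/2}$. It is purified by attaching to each $\xi$ two coherent states with real amplitudes $d$ and $K$. Each purifying mode has mean photon number $u$, so $S(\hat\omega)\le2g(u)$.

Next, $\hat\omega_A$ is the mixture of coherent states weighted by the Husimi density of $A$. This is the joint density of $X=x_A+x_0$ and $P=k_A-k_0$, where mode 0 is in the vacuum. By (c),

$$
S(\hat\omega_A)\ge h(P)+h(X|P)-\log(2\pi).
$$

Adding independent noise gives $h(P)\ge h(k_A)$. Also, $[X,K]=i$ and $P$ commutes with both, so (a) gives $h(X|P)\ge\log(\pi e)-h(K)$. Together these inequalities prove (A2).

## Appendix B: Proof of the N-party bounds

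Take any ensemble for $\hat\rho$. Let $\mathsf M$ be a weakest cut of $|\psi_J\rangle$, and write $\bar S=\mathbb E\,S_J(\mathsf M)$.

On each side of the cut, change to centroid and internal coordinates. This is a local unitary, and the momentum conjugate to each centroid is the total momentum of its side. Now measure the internal positions $y_{\mathsf M}$, one side at a time. Each measurement decomposes the marginal of the other side into a mixture, so by concavity it cannot raise the average entanglement entropy.

What remains is a pure state of the two centroids, labeled by $Z=(J,y_{\mathsf M})$. Its variables $d$ and $K$ are $d_{\mathsf M}$ and the total momentum, and both commute with the measurement. Averaging (A1) gives

$$
\bar S\ge\log\frac{\pi e^2}2-h(K|Z)-h(d_{\mathsf M}|Z)
\ge\log\frac{\pi e^2}2-h(K)-h(d_{\mathsf M}|y_{\mathsf M},\mathsf M). \tag{B1}
$$

By (a), $h(\vec r|J)\ge(N-1)\log(\pi e)-h(\vec q)$. Hence $I(\mathsf M:\vec r)\le I(J:\vec r)\le\delta$, and (B1) proves (5).

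To obtain (9), note that $(d,k_A)$ is a canonical pair. Definition (8) extends to mixed states by concavity of $h$ and of the logarithm, so $h(k_A)\ge c_n-\frac1{2n}\log\langle d^{2n}\rangle$. Insert this into (A2) and average over $Z$. Since $g$ is increasing and concave, the Jensen and Cauchy–Schwarz inequalities give

$$
\bar S\ge c_n+\log\frac e2-h(K)-\log\|d_{\mathsf M}\|_{2n}-2g\big(\|d_{\mathsf M}\|_2\,\Delta K\big). \tag{B2}
$$

Because $|d_{\mathsf M}|\le D$, this proves (9).

### 1. Upper limits to the worst-cut entropy

If $\sum_i\eta_i=0$, then $\vec\eta\cdot\vec x$ equals $(\sum_{i\in M}\eta_i)\,d_M$ plus a function of $y_M$. Shifting, rescaling and dropping the conditioning gives (6a). Dropping the conditioning and using $\langle d_{\mathsf M}^2\rangle\le\langle D^2\rangle$ gives (6b).

For (6c), positivity of relative entropy gives $h(d_{\mathsf M}|y_{\mathsf M},\mathsf M)\le\mathbb E[-\log f_{\mathsf M}]$. We then compare the joint law of $(\mathsf M,\vec r)$ with the product of its marginals, using the variational formula for relative entropy:

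$$
\lambda\,\mathbb E[-\log f_{\mathsf M}]\le I(\mathsf M:\vec r)+\log\sum_M\Pr(\mathsf M=M)\,\langle f_M^{-\lambda}\rangle .
$$

This proves (6c).

If $\delta=0$, then $\mathsf M$ is independent of $\vec r$ and (7) is immediate. Otherwise, let $\kappa>1$ solve $\kappa-1-\ln\kappa=2\delta\ln2$, and set $\lambda=\kappa-1$. For Gaussian $\vec r$, let $v_M$ be the variance of $d_M$ given $y_M$. Take $f_M$ normal, with the true conditional mean and variance $\kappa v_M$. Then $\langle f_M^{-\lambda}\rangle=\sqrt\kappa\,(2\pi\kappa v_M)^{\lambda/2}$, and (6c) becomes

$$
H\le\max_M\tfrac12\log(2\pi e\,v_M)+\tfrac12\log\kappa .
$$

Since $\kappa-1-\ln\kappa\ge\frac12(\ln\kappa)^2$, the last term is at most $\sqrt{\delta\log e}$, which proves (7).

### 2. Arbitrary coefficients for three parties

For a pure state, the Holevo bound gives $S(A)\ge h(x_A)-h(x_A|x_B,x_C)$. Property (a) gives $h(x_A)\ge\log(\pi e|\beta_A|)-h(\vec\beta\cdot\vec k)$. As in [11], $h(x_A|x_B,x_C)\le h(\vec\eta\cdot\vec x)-\log|\eta_A|$. Repeating this for $B$ and $C$ and averaging over an ensemble proves (2) with $\pi e$ in place of $2\pi$.

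## Appendix C: Proof that $c_n$ converges to $c_\infty$

We first need a continuity estimate. Let $P$ and $Q$ be densities on the line, with $P\le B$, $\int k^2Q\le V$ and total variation distance $\epsilon$. Then

$$
h(Q)-h(P)\le h_{\rm bin}(\epsilon)+\epsilon\log\frac{B\sqrt{2\pi eV}}{\epsilon^{3/2}}, \tag{C1}
$$

where $h_{\rm bin}$ is the binary entropy. To see this, write $P=(1-\epsilon)R+\epsilon P'$ and $Q=(1-\epsilon)R+\epsilon Q'$, where $(1-\epsilon)R=\min(P,Q)$. The entropy of a two-part mixture exceeds the average entropy by between 0 and $h_{\rm bin}(\epsilon)$. Moreover, $h(P')\ge-\log(B/\epsilon)$ and $h(Q')\le\frac12\log(2\pi eV/\epsilon)$, which gives (C1).

By definition, $c_n\le c_{n+1}\le c_\infty$. For the converse, take a wavefunction with $\|x\|_{2n}=1$ and $h(k)\le c_n+1/n$. Measure its momentum with Kraus operators proportional to $e^{-(k-b)^2/4n^2}$, and shift $k$ by $-b$. Averaged over the outcome $b$:

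- $h(k)$ does not increase.
- $\langle k^2\rangle=n^2$.
- $x$ gains independent Gaussian noise of width $1/(2n)$, so $\langle x^{2n}\rangle\le\ell^{2n}$ with $\ell=1+n^{-1/2}$.

Writing $t=\langle x^{2n}\rangle/\ell^{2n}$, some outcome must therefore leave a state $\phi$ with

$$
h(k)+\frac1n\Big(t+\frac{\langle k^2\rangle}{n^2}\Big)\le c_n+\frac3n .
$$

By (8), this state also has $h(k)\ge c_n-\log\ell-\frac1{2n}\log t$. It follows that $t=O(n)$ and $\langle k^2\rangle=O(n^3)$.

Fix $\zeta>0$. By Markov's inequality, the probability that $|x|>1+\zeta$ is exponentially small in $n$. Multiply $\phi$ by a fixed smooth cutoff that equals one for $|x|\le1+\zeta$ and is supported in $|x|<1+2\zeta$. Then mollify on a sufficiently fine scale and normalize. The new state is exponentially close to $\phi$ in norm, and still has $\langle k^2\rangle=O(n^3)$.

The momentum amplitude of $\phi$ obeys $|\tilde\phi(k)|^2\le\|\tilde\phi\|\,\|\tilde\phi'\|=\|x\|_2=O(1)$, so (C1) applies and gives

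$$
c_\infty-\log(1+2\zeta)\le c_n+o(1).
$$

Letting $n\to\infty$ and then $\zeta\to0$ proves the limit.

Finally, (a) and $h(x)\le\log2$ give $c_\infty\ge\log(\pi e/2)$. Smooth approximations to $\cos(\pi x/2)$ on $(-1,1)$ have $\langle k^2\rangle\to\pi^2/4$, so $c_\infty\le\frac12\log(\pi^3e/2)$. These limits give $1.48<\gamma<2.10$. They differ by less than 0.61, and the lower one is the limit of the right side of (10).

## Appendix D: Entanglement estimates for the jittered Gaussian state

### 1. Upper bounds

We use a displacement ensemble as in [17]. A real Gaussian wavefunction with position covariance $C_0$ has momentum covariance $C_0^{-1}/4$. Suppose Gaussian jitter raises its position covariance to $C$. The same mixed state results from the real Gaussian wavefunction with covariance $C$, after Gaussian momentum kicks of covariance $(C_0^{-1}-C^{-1})/4$. The kicks are local unitaries, so for any party $i$,

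$$
E_{NF}\le g(\nu-\tfrac12)\le\log(e\nu),\qquad4\nu^2=C_{ii}\,(C^{-1})_{ii}. \tag{D1}
$$

For $\hat\rho_\tau$ we have

$$
C_{ii}\le\sigma_c^2+\sigma^2,\qquad(C^{-1})_{ii}\le\frac{N-1}{N\sigma^2}+\frac1{N^2\sigma_c^2}.
$$

Thus $\log(e\nu)\le E_0+\frac7{12}(\log e)\,\sigma^2/\sigma_c^2$, which gives the upper bound in (12).

In the component of $\hat\rho'$ where photon $i$ is jittered, $C_{ii}\le\sigma_c^2+s^2+N\tau^2$. The variance of $x_i$ given the other positions, $1/(C^{-1})_{ii}$, is at least $N\tau^2$. Equation (D1) and convexity of $E_{NF}$ then prove (17).

### 2. Lower bounds

For a cut whose smaller side has $m$ parties, let $w_M=m(N-m)/N\ge m/2$. Then $\sqrt{w_M}\,d_M$ is the component of $\vec r$ along a unit vector, so $d_M$ has variance $\sigma^2/w_M$. This is largest at $m=1$, and (5) with (7) gives the lower bound in (12). Holding the cut fixed in (B1) likewise shows that every bipartite entanglement of formation is at least $E_0$.

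For $N=3$, the three unit vectors lie $120^\circ$ apart. Hence $D=\sqrt{3/2}\,|\vec r|\cos\theta$, with $\theta$ uniform on $[-\pi/6,\pi/6]$ and independent of $|\vec r|$. This gives $\langle D^2\rangle=\frac32\sigma^2\big(1+\frac{3\sqrt3}{2\pi}\big)$, and hence (13).

For general $N$, define $z_N$ by $\sum_Me^{-z_Nw_M}=1$. We claim that

$$
z_N\le2\ln(2N),\qquad z_N\le(1+o(1))\ln N. \tag{D2}
$$

At $z=2\ln(2N)$, the sum is at most $\sum_{m\ge1}\binom Nm(2N)^{-m}\le\sqrt e-1<1$, which proves the first claim. For the second, take $z=(1+\epsilon)\ln N$ with $0<\epsilon\le1$. Cuts with $m\le\epsilon N/4$ have $zw_M\ge(1+\epsilon/2)\,m\ln N$, and contribute at most $\exp(N^{-\epsilon/2})-1$. The others contribute at most $2^NN^{-\epsilon N/8}$. Both contributions tend to zero.

Now let $Y\ge0$ be any random variable with

$$
\Pr(Y>z)\le\sum_Me^{-zw_M}\qquad\text{for all }z\ge0. \tag{D3}
$$

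Since $w_M\ge\frac12$, we have $\Pr(Y>z_N+t)\le e^{-t/2}$ for $t\ge0$, and therefore

$$
\|Y\|_n\le z_N+2n. \tag{D4}
$$

The Gaussian tail bound and a union bound show that $Y=D^2/(2\sigma^2)$ obeys (D3). Hence $\|D\|_{2n}^2\le2\sigma^2(z_N+2n)$. With $n=1$, (6b) gives (14). Using (9), and letting $N\to\infty$ before $n\to\infty$, gives (16).

## Appendix E: Asymptotically exact entanglement of the jittered Gaussian state

Choose the unit of length so that $2\sigma s=1$. Then $\hat\rho_\tau$ is the product of a centroid state and $N-1$ relative modes, each in the thermal state

$$
\hat\vartheta=(1-e^{-\mu})\,e^{-\mu\hat a^\dagger\hat a},\qquad\mu=\ln\frac{\sigma+s}{\sigma-s}=\frac1{\sigma_*^2}.
$$

This holds in every orthonormal basis of relative coordinates.

### 1. A lower bound for every decomposition

For each cut, the mode with position $u=\sqrt{w_M}\,d_M$ is in the state $\hat\vartheta$. Given any ensemble, draw $J$ and count the quanta $\mathsf n$ in the mode belonging to its weakest cut $\mathsf M$.

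The part of the ensemble with $\mathsf M=M$ sums to an operator no larger than $\hat\rho_\tau$. Hence $\Pr(\mathsf M=M,\ \mathsf n>t)\le e^{-\mu t}$, and $Y=\mu\mathsf n/w_{\mathsf M}$ obeys (D3).

The operator $(\hat a+\hat a^\dagger)^n$ is a sum of $2^n$ weighted shifts, each with weight at most $(l+n)^{n/2}$ on the Fock state $|l\rangle$. The triangle inequality therefore gives $\langle u^{2n}\rangle\le\langle(2\hat a^\dagger\hat a+2n)^n\rangle$ in every state. With (D4),

$$
\|d_{\mathsf M}\|_{2n}^2\le\Big\|\frac{2\mathsf n+2n}{w_{\mathsf M}}\Big\|_n\le2\sigma_*^2(z_N+2n)+4n,
$$

uniformly over ensembles.

Insert this into (B2), with $h(K)=\frac12\log\frac{\pi e}{2\sigma_c^2}$. The $g$ term vanishes because $\sqrt{\ln N}/\sigma_c\to0$. For each fixed $n$, (D2) then gives

$$
E_{NF}\ge\log\frac{\sigma_c}{\sigma_*\sqrt{2\ln N}}+c_n+\frac12\log\frac e{2\pi}-o(1).
$$

Since $c_n\to c_\infty$, this is the lower half of (15).

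### 2. A broad wavefunction inside the thermal state

Fix $0<\epsilon<1$ and a smooth normalized $f$ supported inside $(-1,1)$, with momentum entropy $h_f$. Put

$$
L^2=2(1-\epsilon)\,\sigma_*^2\ln N,\qquad f_L(x)=L^{-1/2}f(x/L).
$$

Let $\Pi$ project onto $\hat x^2+\hat k^2\le L^2$. We first show that

$$
\|(1-\Pi)f_L\|=O(L^{-4}). \tag{E1}
$$

Set $G=(\hat x^2+\hat k^2)/L^2$ and $G_0=\hat x^2/L^2$. Since $e^{itG_0}f_L$ is the dilation of $e^{itx^2}f$ by $L$, Duhamel's formula gives

$$
\|(e^{itG}-e^{itG_0})f_L\|\le L^{-2}\Big|\int_0^t\|\hat k^2e^{it'G_0}f_L\|\,dt'\Big|\le C_f\,(1+|t|)^3L^{-4},
$$

where $C_f$ depends only on $f$. Choose a smooth $\chi$ supported inside $(-1,1)$, with $\chi(x^2)=1$ on the support of $f$. Integrating against the Fourier transform of $\chi$ gives $\|\chi(G)f_L-f_L\|=O(L^{-4})$. As $(1-\Pi)\chi(G)=0$, this proves (E1).

Let $\phi$ be $\Pi f_L$ normalized. It obeys $\langle x^2+k^2\rangle\le L^2$, and it contains at most $L^2/2$ quanta. Consequently,

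$$
\hat\vartheta\ge p\,|\phi\rangle\langle\phi|,\qquad p=(1-e^{-\mu})N^{-1+\epsilon}.
$$

### 3. A decomposition that attains the bound

Write $\hat\vartheta=p|\phi\rangle\langle\phi|+(1-p)\hat\vartheta'$. Since $\hat\vartheta'\le\hat\vartheta/(1-p)$, its second moments are $O(1)$. Sorting by the first mode in which $\phi$ occurs, we have

$$
\hat\vartheta^{\otimes N}=\sum_{i=1}^Np(1-p)^{i-1}\,\hat\vartheta'^{\otimes(i-1)}\otimes|\phi\rangle\langle\phi|\otimes\hat\vartheta^{\otimes(N-i)}+(1-p)^N\hat\vartheta'^{\otimes N}. \tag{E2}
$$

Now apply the channel that replaces the centroid mode with the centroid state of $\hat\rho_\tau$. The left side becomes $\hat\rho_\tau$. With primes marking the input variables, the outputs are

$$
x_i=\bar x+x_i'-\bar x',\qquad k_i=k_i'+(K-K')/N.
$$

By concavity, $E_{NF}$ of the $i$th term is at most the entropy of party $i$ in that term. We bound this entropy with (b).

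The variance of $x_i$ is at most $\sigma_c^2+L^2+O(1)$, so $h(x_i)\le\frac12\log(2\pi e\sigma_c^2)+o(1)$.

Up to a constant shift, $k_i=(1-1/N)(k_i'+\xi)$, where $\xi$ is independent of $k_i'$ and has zero mean and variance $O(1/N)$. By (E1) and the smoothness of $|\tilde f|^2$, the density of $L(k_i'+\xi)$ lies within total variation distance $O(L^{-4}+L/\sqrt N)$ of the bounded density $|\tilde f|^2$. Its second moment is $O(L^4)$. Equation (C1) therefore gives $h(k_i)\le h_f-\log L+o(1)$.

Uniformly in $i$, the entropy of party $i$ is then at most

$$
\log\frac{\sigma_c}{L}+h_f+\frac12\log\frac e{2\pi}+o(1). \tag{E3}
$$

In the last term of (E2), any single party has entropy at most $\log\sigma_c+O(1)$. This exceeds (E3) by $O(\log L)$, but the term has weight at most $\exp[-(1-e^{-\mu})N^\epsilon]$, so it adds only $o(1)$.

By convexity, (E3) bounds $E_{NF}(\hat\rho_\tau)$. Letting $\epsilon\to0$ and $h_f\to c_\infty$ after $N\to\infty$ gives the upper half of (15), which completes the proof.
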